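\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\All}{\mathrm{A}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Next}{\mathop{\mathrm{X}}}
\newcommand{\Until}{\mathbin{\mathrm{U}}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Atoms}{\mathsf{Atoms}}
\newcommand{\Compounds}{\mathsf{Compounds}}
\newcommand{\Buchi}{B\"uchi}
\newcommand{\Hp}{$\text{HyperLTL}_2$}

\begin{document}

\title{A short correctness proof for HyperLTL model checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Koleini, Clarkson, and Micinski that reduces model checking of HyperLTL, with one quantifier alternation, to emptiness of a {\Buchi} automaton.
Temporal connectives are removed one at a time, in the manner of temporal testers, by the same intersection and projection that remove existential path quantifiers.
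A single four-state automaton takes the place of the tableau.
A restriction on focus formulas is lifted, and an error in the original self-composition construction is repaired.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many security policies constrain several executions of a system at once, which makes them \emph{hyperproperties}~\cite{CS10}.
To express such policies, Koleini, Clarkson, and Micinski~\cite{KCM13} added path quantifiers to linear-time temporal logic (LTL)~\cite{Pnueli77}, obtaining \emph{HyperLTL}.
Their main theorem~\cite[Theorem~4.1]{KCM13} says that a formula $\All^k\Ex^j\psi$ holds of a system exactly when a certain {\Buchi} automaton accepts nothing.
That automaton is assembled from copies of the system and an automaton for $\psi$.
The assembly is easy to justify, and the work lies in the automaton for $\psi$.
The treatments we know obtain it in one of three ways:
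\begin{itemize}
\item They build a \emph{tableau}~\cite{KCM13}. This involves a normal form, a closure, maximal consistent sets, generalized acceptance, degeneralization, and an induction over runs with a case for each connective.
\item They build an \emph{alternating automaton}~\cite{FRS15}, then appeal to the Miyano--Hayashi theorem~\cite{MH84} to remove alternation.
\item They cite a translation from LTL to automata~\cite{BF23}, which leaves the same work to another source.
\end{itemize}

Our proof uses none of that machinery.
The algorithm already eliminates an existential quantifier, by intersecting with the system and projecting a path away.
A temporal connective can be eliminated in the same way.
Its truth values form one more sequence to quantify over, and a four-state automaton that checks those values plays the role of the system.
The same automaton serves for both ``next'' and ``until.''
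Boolean connectives, focus formulas, and compound propositions need no automata of their own, because at the moment they are handled they depend on only one letter.
Infinite behavior of formulas enters just once, in a lemma about a sequence of bits.

The contributions of this paper are
\begin{itemize}
\item a proof of the theorem that includes the automaton for $\psi$, and assumes only the complementation operation that occurs in the theorem's statement,
\item a self-composition that is correct for every {\Buchi} automaton, and
\item removal of the restriction that focus formulas be propositional.
\end{itemize}
What we claim is a simpler proof, rather than a new technique.
Replacing an innermost temporal subformula by a fresh proposition is an idea of Courcoubetis and Yannakakis~\cite{CY95}, and it underlies \emph{temporal testers}~\cite{KP05,PZ08}.

The logic is recalled in \S\ref{sec:syntax} and \S\ref{sec:semantics}.
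The theorem is proved in \S\ref{sec:mc}, from the constructions in appendix~\ref{sec:constructions}.
Earlier work is compared in \S\ref{sec:related}.

\section{Syntax}
\label{sec:syntax}

We use the logic of~\cite{KCM13}, whose grammar is
\begin{align*}
\phi &::= \All\phi \mid \Ex\phi \mid \psi \\
\psi &::= p \mid \neg\psi \mid \psi\vee\psi \mid \langle\psi,\dots,\psi\rangle \mid \Next\psi \mid \psi\Until\psi .
\end{align*}
Conjunction is the usual abbreviation.
A formula must begin with $n\geq 1$ path quantifiers, and each of its \emph{focus} formulas $\langle\psi_1,\dots,\psi_n\rangle$ must have $n$ components.
Components speak of a single path, so we take them to contain no further focus formulas.
The fragment {\Hp} allows at most one alternation of quantifiers, and it forbids $\Next$ and $\Until$ inside focus formulas.

\section{Semantics}
\label{sec:semantics}

Fix a finite set $\Atoms$ of atomic propositions, and let $\Sigma=\mathcal{P}(\Atoms)$.
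A \emph{computation} is an infinite word over $\Sigma$, and a \emph{model} $M$ is a set of computations.
For any infinite word $w$, we write $w[i]$ for its letter at position $i\geq 1$, and $w[i..]$ for the suffix that begins there.
We identify a tuple $\Gamma=(\gamma_1,\dots,\gamma_m)$ of computations with the word over $\Sigma^m$ whose letter $i$ is $(\gamma_1[i],\dots,\gamma_m[i])$; in~\cite{KCM13} that word is called $\mathit{zip}(\Gamma)$.
Notation $\Gamma\cdot\Gamma'$ joins two tuples into a longer tuple.

Propositions belong to a set $\Compounds\supseteq\Atoms$.
Their meaning is supplied by given \emph{bonding functions} $B_m:\Sigma^m\to\mathcal{P}(\Compounds)$, of which $B_1$ is the identity.
For an $m$-tuple $\Gamma$, the clauses of the semantics are these:
\begin{enumerate}
\item $\Gamma\models\All\phi$ iff $\Gamma\cdot\gamma\models\phi$ for every $\gamma\in M$.
\item $\Gamma\models\Ex\phi$ iff $\Gamma\cdot\gamma\models\phi$ for some $\gamma\in M$.
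\item $\Gamma\models p$ iff $p\in B_m(\Gamma[1])$.
\item $\Gamma\models\langle\psi_1,\dots,\psi_m\rangle$ iff $(\gamma_r)\models\psi_r$ for every $r$.
\item\label{cl:bool} Connectives $\neg$ and $\vee$ are classical.
\item $\Gamma\models\Next\psi$ iff $\Gamma[2..]\models\psi$.
\item\label{cl:until} $\Gamma\models\psi_1\Until\psi_2$ iff for some $i\geq 1$ we have $\Gamma[i..]\models\psi_2$, and $\Gamma[l..]\models\psi_1$ whenever $1\leq l<i$.
\end{enumerate}
A formula \emph{holds of $M$} when the empty tuple satisfies it.

\paragraph{Formulas over letters.}
A \emph{test} on a finite alphabet $\Theta$ is a function $a:\Theta\to\{0,1\}$.
An \emph{LTL formula over $\Theta$} is built from tests with $\neg$, $\vee$, $\Next$, and $\Until$.
A word $w$ satisfies test $a$ iff $a(w[1])=1$, and the connectives follow clauses \ref{cl:bool}--\ref{cl:until}.
A formula is \emph{true at position $i$} of $w$ if $w[i..]$ satisfies it.
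Any formula without $\Next$ and $\Until$ depends only on the first letter, so we regard it as a test.
For the same reason, the propositions and focus formulas of {\Hp} are tests on $\Sigma^n$.
The quantifier-free part of a {\Hp} formula is therefore an LTL formula over $\Sigma^n$.

\section{Model Checking}
\label{sec:mc}

The algorithm of~\cite{KCM13} takes a formula $\All^k\Ex^j\psi$ and a {\Buchi} automaton $A_M$ whose language is $M$.
With $n=k+j$, it has four steps:
\begin{enumerate}
\item For $m=k$ and $m=n$, build a \emph{self-composition} $A_M^m$ such that
\begin{equation}\label{eq:self}
\Lang(A_M^m)=M^m.
\end{equation}
\item Build an automaton $A_\psi$ over $\Sigma^n$ such that
\begin{equation}\label{eq:formula}
\Lang(A_\psi)=\{\Gamma \mid \Gamma\models\psi\}.
\end{equation}
\item Form the intersection $A_M^n\cap A_\psi$.
\item Project it onto the first $k$ paths, written $|_k$. Complement the result, intersect with $A_M^k$, and test for emptiness.
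\end{enumerate}
The last step presupposes B\"uchi's theorem~\cite{Buchi62}: from a {\Buchi} automaton $A$ over a finite alphabet $\Theta$, one can construct a {\Buchi} automaton $A^C$ with $\Lang(A^C)=\Theta^\omega\setminus\Lang(A)$.
That is the only result we cite, and none of our constructions for the other steps uses it.

\begin{theorem}\label{thm:main}
Suppose $\All^k\Ex^j\psi$ is a {\Hp} formula, $n=k+j$, and $M=\Lang(A_M)$.
Automata satisfying \eqref{eq:self} and \eqref{eq:formula} can be constructed.
For any such automata, $\All^k\Ex^j\psi$ holds of $M$ iff
\[
\Lang\bigl(((A_M^n\cap A_\psi)|_k)^C\cap A_M^k\bigr)=\emptyset .
\]
\end{theorem}

\begin{proof}
Propositions~\ref{prop:self} and~\ref{prop:ltl} construct the automata.
By \eqref{eq:self} and \eqref{eq:formula},
\begin{align*}
\Lang\bigl((A_M^n\cap A_\psi)|_k\bigr)
 &=\{\Gamma\in M^k \mid \Gamma\cdot\Gamma'\models\psi \text{ for some } \Gamma'\in M^j\}\\
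 &=\{\Gamma\in M^k \mid \Gamma\models\Ex^j\psi\}.
\end{align*}
The language in the theorem is the rest of $M^k$, namely $\{\Gamma\in M^k \mid \Gamma\not\models\Ex^j\psi\}$.
Its words are exactly the counterexamples to $\All^k\Ex^j\psi$.
\end{proof}

\paragraph{The opposite alternation.}
Formula $\Ex^k\All^j\psi$ holds of $M$ iff $\All^k\Ex^j\neg\psi$ does not.
So the theorem decides all of {\Hp}.

\paragraph{Temporal focus formulas.}
The theorem remains true when $\Next$ and $\Until$ occur inside focus formulas.
Given $\langle\psi_1,\dots,\psi_n\rangle$, replace each proposition $p$ in $\psi_r$ by the test ``$p$ belongs to component $r$ of the letter,'' and take the conjunction over $r$.
The result is an equivalent LTL formula over $\Sigma^n$, so Proposition~\ref{prop:ltl} still applies.

\section{Related Work}
\label{sec:related}

Koleini et al.~\cite{KCM13} devised the algorithm, drawing on self-composition~\cite{BDR04} and on the tableau method for LTL~\cite{VW94}.
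The calculation in \S\ref{sec:mc} is a condensed form of their final argument.
We replace their two constructions, which is harmless because the theorem depends only on the languages \eqref{eq:self} and \eqref{eq:formula}.
For self-composition, a replacement is necessary (appendix~\ref{sec:product}).

Clarkson et al.~\cite{CFKMRS14} decide formulas with any number of alternations, by reduction to quantified propositional temporal logic.
Finkbeiner et al.~\cite{FRS15} do so with alternating automata.
Beutner and Finkbeiner~\cite{BF23} give the shortest account we know, phrasing the last step as language inclusion, and Pacheco~\cite{Pacheco26} retains their algorithm.
That account treats systems without acceptance conditions and cites the translation of LTL.
We allow acceptance conditions and prove the translation.

Courcoubetis and Yannakakis~\cite{CY95} eliminate temporal connectives innermost first, refining a Markov chain at each step.
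Kesten and Pnueli~\cite{KP05} eliminate them from fair transition systems by composing with testers, a method surveyed by Pnueli and Zaks~\cite{PZ08}.
These are the closest antecedents of Proposition~\ref{prop:ltl}, and our saving over them is modest: one tester covers both connectives, and each step is an identity between languages that uses only operations already present in the algorithm.

Clarke, Grumberg, and Hamaguchi~\cite{CGH94} record the truth of $\Next(a\Until b)$, rather than of $a\Until b$, in their tableau.
We borrow that choice, which is what lets one tester suffice.
The recurrence and acceptance condition in Lemma~\ref{lem:tester} are the classical ones for ``until,'' and the uniqueness of their solution is familiar from unambiguous automata~\cite{CM03}.
The flag used for intersection is due to Choueka~\cite{Choueka74}, and the use of projection as a quantifier to B\"uchi~\cite{Buchi62}.

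\appendix

\section{Model-checking Constructions}
\label{sec:constructions}

\paragraph{{\Buchi} automata.}
An automaton over $\Theta$ has a finite set $S$ of states, transitions $\Delta\subseteq S\times\Theta\times S$, and sets of initial and accepting states.
A \emph{run} on $w$ is a sequence $s_1s_2\ldots$ in which $s_1$ is initial and $(s_i,w[i],s_{i+1})\in\Delta$ for all $i$.
It is \emph{accepting} if infinitely many $s_i$ are.
Language $\Lang(A)$ consists of the words that have an accepting run.

\paragraph{Intersection.}
Automaton $A_1\cap A_2$ runs $A_1$ and $A_2$ side by side and keeps a flag $r\in\{1,2\}$, initially $1$.
The flag changes on a step exactly when $A_r$ takes that step from an accepting state.
So it changes infinitely often iff both runs are accepting.
Declare accepting the states in which $r=1$ and $A_1$ is in an accepting state.
These are the states at which the flag changes from $1$ to $2$, hence $\Lang(A_1\cap A_2)=\Lang(A_1)\cap\Lang(A_2)$.

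\paragraph{Projection.}
For $A$ over $\Theta\times\Theta'$, automaton $A|_\Theta$ erases the second component of every transition label.
A run of $A|_\Theta$ on $w$ is the same thing as a run of $A$ on some pair $(w,w')$, as one sees by restoring an erased component at each step.
So $A|_\Theta$ accepts $w$ iff $A$ accepts $(w,w')$ for some $w'$.
Operation $|_k$ is the case $\Theta=\Sigma^k$ and $\Theta'=\Sigma^j$.

\subsection{Self-composition construction}

\begin{proposition}\label{prop:self}
For every $m\geq 0$, an automaton with language $M^m$ can be constructed from $A_M$.
\end{proposition}

\begin{proof}
Intersect $m$ copies of $A_M$, where copy $r$ reads component $r$ of each letter and ignores the others.
For $m=0$, take an automaton that accepts the only word over the one-letter alphabet $\Sigma^0$.
\end{proof}

\subsection{Formula-to-automaton construction}

\begin{proposition}\label{prop:ltl}
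For every LTL formula $\psi$ over a finite alphabet $\Theta$, an automaton $A_\psi$ can be constructed that accepts exactly the words satisfying $\psi$.
\end{proposition}

\begin{proof}
We use induction on the number $t$ of occurrences of $\Next$ and $\Until$ in $\psi$, for all alphabets at once.
If $t=0$, then $\psi$ is a test, and two states suffice to check the first letter and accept whatever follows.

If $t>0$, pick an innermost temporal subformula.
It is $a\Until b$ or $\Next b$, where $a$ and $b$ are tests; in the second case, let $a$ be the constant test $0$.
In the respective cases, clause~\ref{cl:until} gives
\begin{equation}\label{eq:expand}
a\Until b \;\equiv\; b\vee\bigl(a\wedge\Next(a\Until b)\bigr),
\qquad\qquad
\Next b \;\equiv\; \Next(a\Until b).
\end{equation}
Enlarge the alphabet to $\Theta\times\{0,1\}$.
The old tests ignore the added bit, and a new test $x$ reads it.
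Obtain $\psi'$ from $\psi$ by replacing the chosen occurrence with $b\vee(a\wedge x)$ or with $x$, respectively.
Then $\psi'$ has $t-1$ temporal connectives, so $A_{\psi'}$ is available.

For $w\in\Theta^\omega$, let $w^+$ add to each letter the truth value of $\Next(a\Until b)$ at that position.
By~\eqref{eq:expand}, the chosen subformula and its replacement agree at every position of $w^+$.
Hence $w\models\psi$ iff $w^+\models\psi'$.
Lemma~\ref{lem:tester} below provides an automaton $T$ that accepts exactly the words $w^+$, so we may take
\[
A_\psi=(T\cap A_{\psi'})|_\Theta . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tester}
Let $a$ and $b$ be tests on $\Theta$.
Some four-state automaton $T$ over $\Theta\times\{0,1\}$ accepts exactly the words $w^+$ whose bit at each position is the truth value there of $\Next(a\Until b)$.
\end{lemma}

\begin{proof}
The states of $T$ are the pairs of bits.
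All are initial, and all except $(1,0)$ are accepting.
The transitions are
\[
(u,f)\xrightarrow{\;(\alpha,\,u')\;}(u',b(\alpha))
\qquad\text{whenever}\qquad
u=b(\alpha)\vee(a(\alpha)\wedge u').
\]
Fix $w\in\Theta^\omega$, and abbreviate $a(w[i])$ and $b(w[i])$ to $a_i$ and $b_i$.
By construction, $T$ accepts $w$ with added bits $u_2u_3\ldots$ iff, for some $u_1$,
\begin{align}
&u_i=b_i\vee(a_i\wedge u_{i+1}) &&\text{for all $i\geq 1$, and} \label{eq:step}\\
&b_i=1 \text{ or } u_{i+1}=0 &&\text{for infinitely many $i$.} \label{eq:fair}
\end{align}
It suffices to show that these conditions have exactly one solution, in which $u_i$ is the truth value of $a\Until b$ at position $i$.
The bit $u_{i+1}$ added at position $i$ is then the truth value of $\Next(a\Until b)$.

\emph{Existence.}
The truth values satisfy~\eqref{eq:step}, because the position witnessing $a\Until b$ is either $i$ or later.
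They satisfy~\eqref{eq:fair}, because $u_{i+1}=1$ implies $b_l=1$ for some $l>i$.

\emph{Uniqueness.}
Suppose solutions $u$ and $v$ have $u_i=1$ and $v_i=0$.
Equation~\eqref{eq:step} for $v$ gives $b_i=0$.
For $u$ it then gives $a_i=u_{i+1}=1$, and for $v$ it then gives $v_{i+1}=0$.
So the same disagreement occurs at $i+1$.
Repeating, we find $b_l=0$ and $u_{l+1}=1$ for all $l\geq i$, contrary to~\eqref{eq:fair}.
\end{proof}

Each elimination multiplies the number of states by eight: four for $T$, and two for the flag.
Thus $A_\psi$ has at most $2\cdot 8^t$ states, which is singly exponential, as with a tableau.

\section{The insufficiency of the plain product}
\label{sec:product}

Equation~\eqref{eq:self} is asserted in~\cite[Proposition~B.2]{KCM13}, and the original proof of the theorem relies on it.
But the product in~\cite[Definition~B.1]{KCM13} accepts only when all copies visit accepting states \emph{simultaneously}, infinitely often.
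That is correct if every state of $A_M$ is accepting, and it can fail otherwise.

Let $A_M$ have two initial states $s$ and $s'$, of which only $s'$ is accepting, with transitions $(s,\emptyset,s')$ and $(s',\{p\},s)$.
Then $M$ consists of $(\emptyset\,\{p\})^\omega$ and $(\{p\}\,\emptyset)^\omega$, so
\[
\All\Ex\,\bigl(\langle p,\neg p\rangle\vee\langle\neg p,p\rangle\bigr)
\]
holds of $M$.
The runs on those two computations are never in $s'$ at the same time.
The plain product therefore accepts only pairs of equal computations, and an algorithm that uses it reports that the formula fails.
So $A_M^m$ in the theorem must be understood as an automaton satisfying~\eqref{eq:self}, such as the one in Proposition~\ref{prop:self}.

\end{document}
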